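# Monotonicity of magnitude: five points, nine points, and Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n_*$ be the least number of points in a metric space of negative type whose magnitude function is not monotone. Gomi and Tsuji proved $5\le n_*\le 12$. We prove $6\le n_*\le 9$. We also show that monotonicity fails for finite subsets of Euclidean space, and we determine the extent of the failure: dilation by $\Lambda>1$ can multiply the magnitude by a factor arbitrarily close to the optimal value $1/\Lambda$. In $\ell_1$, multiples of magnitude functions approximate every nonnegative continuous function on a compact interval of scales.

## 1. Introduction

For a finite metric space $(X,d)$ and $t>0$, put $Z_t=(e^{-td(x,y)})_{x,y\in X}$. The space has *negative type* if $\sum c_xc_y\,d(x,y)\le0$ whenever $\sum c_x=0$. It has *strict* negative type if, in addition, equality forces $c=0$. Negative type is equivalent to positive definiteness of $Z_t$ for all $t>0$ [M1, Theorem 3.3]. For such a space, Leinster's *weighting* and *magnitude function* [L] are
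$$w=Z_t^{-1}\mathbf 1,\qquad M_X(t)=\mathbf 1^TZ_t^{-1}\mathbf 1 .$$

**Previous results.** Leinster and Meckes [LM] conjectured that $M_X$ is increasing for every space of negative type. Pendyala [P, Theorem 4.1] disproved this with a 14-point space of strict negative type. Gomi and Tsuji [GT, Theorem 1.3] found 12-point counterexamples and proved monotonicity for four points. Thus $5\le n_*\le12$, and these are the best bounds I know of.

For subsets of Euclidean space, Meckes [M2, §4] proved $M_X(t)\ge M_X(1)/t$ for $t\ge1$. I know of no earlier counterexample to monotonicity in Euclidean space or in $\ell_1$.

**New results.** The first theorem improves both bounds of Gomi and Tsuji.

**Theorem A.**

1. *Every five-point metric space of negative type satisfies $M_X'(t)>0$ for all $t>0$.*
2. *There is a nine-point metric space of negative type, with integer distances, such that*
$$M_X(t)=\frac{17}{14}-\frac{223}{14}\,t+O(t^2)\qquad(t\downarrow0).$$
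*For every $n\ge9$ there is an $n$-point metric space of strict negative type whose magnitude function is not monotone.*

*Consequently $6\le n_*\le9$.*

The negative type hypothesis in part 1 cannot be dropped, as the graph $K_{3,2}$ shows [L, Example 2.2.7]. The cases of six, seven and eight points remain open.

The second theorem disproves the Leinster–Meckes conjecture in Euclidean space. It also shows that Meckes's inequality is the best possible one that holds in all dimensions.

**Theorem B.** *For every $\Lambda>1$ and $\varepsilon>0$ there is a finite subset $X$ of a Euclidean space such that*
$$\frac1t\le\frac{M_X(t)}{M_X(1)}\le\frac{1+\varepsilon}{t}\qquad(1\le t\le\Lambda).$$

In $\ell_1$, no such scaling inequality holds in all dimensions.

**Theorem C.** *Let $J\subset(0,\infty)$ be a compact interval, let $f:J\to[0,\infty)$ be continuous, and let $\varepsilon>0$. There are a finite set $X\subset\ell_1$ and a constant $c>0$ such that $|cM_X-f|<\varepsilon$ on $J$.*

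None of the proofs relies on computer calculation.

## 2. Preliminaries

We use three standard facts.

First, negative type is equivalent to positive semidefiniteness of the *excess matrix* $(d(i,x)+d(j,x)-d(i,j))_{i,j\ne x}$, for any base point $x$ [GT, §2].

Second, the Cauchy–Schwarz inequality gives
$$\frac1{M_X(t)}=\min\Big\{c^TZ_tc:\ \sum_x c_x=1\Big\}.\tag{1}$$

Third, for a positive definite block matrix,
$$\begin{pmatrix}a\\ b\end{pmatrix}^{T}\begin{pmatrix}A&C\\C^T&D\end{pmatrix}^{-1}\begin{pmatrix}a\\ b\end{pmatrix}=a^TA^{-1}a+r^TS^{-1}r,\tag{2}$$
where $S=D-C^TA^{-1}C$ and $r=b-C^TA^{-1}a$. The corresponding linear system has solution $(A^{-1}(a-Cp),\,p)$, where $p=S^{-1}r$.

We also use two results of Gomi and Tsuji [GT, Lemmas 5.2 and 5.4]. Let $X$ be a metric space with at least three points, and suppose $Z_t$ is positive definite.

* **(GT1)** The weighting has at least three positive entries.
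* **(GT2)** If the weighting has at most one negative entry, then $M_X'(t)>0$.

## 3. Nine points

As in [GT] and [P], we detect the decrease by an expansion at $t=0$, a method going back to [RY]. Our space is a perturbed cube with one extra point.

Let $k\ge7$ and $Y=\sqrt{9k+1}$, so that $Y\le k+1$. For $\sigma\in\{\pm1\}^3$ put $\chi(\sigma)=\sigma_1\sigma_2\sigma_3$. Consider the nine vectors
$$v_\sigma=(\sqrt k\,\sigma,\ \chi(\sigma)),\qquad v_o=(0,0,0,Y)$$
in $\mathbb R^4$, and set $d(i,j)=\frac12\|v_i-v_j\|^2$. The negative type inequality holds because $\sum c_ic_jd(i,j)=-\|\sum c_iv_i\|^2$ when $\sum c_i=0$.

Cube vertices at Hamming distance $1,2,3$ have $d$-distance $2k+2,\ 4k,\ 6k+2$ respectively, and
$$d(o,\sigma)=6k+1-Y\chi(\sigma)\ge5k.$$
On the cube, $d$ is $2k$ times the Hamming metric plus $|\chi(\sigma)-\chi(\tau)|$, so it is a metric there. For triangles through $o$ and $\sigma\neq\tau$, we have
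$$|d(o,\sigma)-d(o,\tau)|\le 2Y\le 2k+2\le d(\sigma,\tau)\le 10k\le d(o,\sigma)+d(o,\tau).$$
Hence $d$ is a metric.

Put $E_{ij}=e^{t\langle v_i,v_j\rangle}$ and $\mathbf e_i=e^{t\|v_i\|^2/2}$. Then $M_X(t)=\mathbf e^TE^{-1}\mathbf e$. On the cube,
$$E_{\sigma\tau}=\big(\cosh t+\chi(\sigma)\chi(\tau)\sinh t\big)\prod_{j=1}^3(\cosh kt+\sigma_j\tau_j\sinh kt).$$
This block has eigenvectors $\mathbf 1$ and $\chi$, with eigenvalues $8P$ and $8Q$, where
$$\begin{aligned}
P&=\cosh^3kt\,\cosh t+\sinh^3kt\,\sinh t=1+\tfrac{3k^2+1}2t^2+O(t^4),\\
Q&=\cosh^3kt\,\sinh t+\sinh^3kt\,\cosh t=t+\big(\tfrac16+\tfrac32k^2+k^3\big)t^3+O(t^5).
\end{aligned}$$
Since $E_{o\sigma}=\cosh Yt+\chi(\sigma)\sinh Yt$, formula (2) gives
$$M_X(t)=e^{(3k+1)t}\Big(\frac1P+\frac{R^2}{W}\Big),$$
where
$$\begin{aligned}
R&=e^{3kt}-\frac{\cosh Yt}{P}=3kt\Big(1+\frac{4k-3}2t+O(t^2)\Big),\\
W&=e^{Y^2t}-\frac{\cosh^2Yt}{P}-\frac{\sinh^2Yt}{Q}\\
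&=\frac{(Y^2-1)^2+3k^2}{2}\,t^2+Y^2\Big(\frac{(Y^2-1)^2}6+\frac32k^2+k^3\Big)t^3+O(t^4)\\
&=42k^2t^2\Big(1+\frac{(9k+1)(k+15)}{42}\,t+O(t^2)\Big).
\end{aligned}$$
Therefore
$$M_X(t)=\frac{17}{14}+\frac{97+746k-9k^2}{196}\,t+O(t^2).$$

Take $k=87$, so that $Y=28$. The distances within the cube are $176,348,524$, and the distances from $o$ are $495$ and $551$. The linear coefficient is $-3122/196=-223/14$, as claimed.

Fix $s<t$ with $M_X(s)>M_X(t)$. To add points we use the wedge construction, as in [GT]. Adjoin a point $x'$ with $d(x',\cdot)=\ell+d(x,\cdot)$. This adds the diagonal block $(2\ell)$ to the excess matrix at $x$, so it preserves negative type. By (2), it adds $\tanh(t\ell/2)$ to $M_X(t)$.

Do this $n-9$ times with small $\ell>0$, and then add a small constant $\eta>0$ to every nonzero distance. The result is an $n$-point metric space of strict negative type, and $M(s)>M(t)$ persists by continuity. Its magnitude function is not decreasing either, because it is below $2$ at $s$ (for $s,\ell,\eta$ chosen small in that order) and tends to $n$ at infinity. This proves Theorem A(2). $\square$

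## 4. Five points

By rescaling, it suffices to prove $M_X'(1)>0$. By (GT1) and (GT2), we may assume that $X=\{x,y,1,2,3\}$ and that the weighting at $t=1$ satisfies
$$w_x,w_y<0<w_1,w_2,w_3.$$

Gomi and Tsuji prove (GT2) by eliminating one point, after which all entries of the relevant matrix have the same sign. We eliminate both $x$ and $y$. The resulting matrix can have entries of both signs, and we will bound it below, entry by entry, by a positive semidefinite matrix.

A dot denotes $\partial/\partial t$, and indices $i,j$ range over $\{1,2,3\}$.

### 4.1. Eliminating two points

Put $L=d(x,y)$ and $z=e^{-L}$. For $\alpha\in[0,L]$ we always write $\beta=L-\alpha$, and likewise with primes or subscripts. There are unique $h_i\ge0$ and $\alpha_i\in[0,L]$ such that
$$d(i,x)=h_i+\alpha_i,\qquad d(i,y)=h_i+\beta_i.$$
Put $\delta_{ij}=d(i,j)-h_i-h_j$. The triangle inequalities through $x$ and $y$ give
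$$|\alpha_i-\alpha_j|-2\min(h_i,h_j)\le\delta_{ij}\le\min(\alpha_i+\alpha_j,\ \beta_i+\beta_j).\tag{3}$$

Define
$$u(\alpha)=\frac{\sinh t\beta}{\sinh tL},\qquad v(\alpha)=\frac{\sinh t\alpha}{\sinh tL},\qquad K(\alpha,\alpha')=u(\alpha)e^{-t\alpha'}+v(\alpha)e^{-t\beta'},$$
$$S(\alpha,\alpha',\delta)=e^{-t\delta}-K(\alpha,\alpha'),\qquad g(\alpha,\alpha',\delta)=\frac{\alpha\beta'+\alpha'\beta}{L}-\delta.$$
The matrix $Z_t$ of $\{x,y\}$ maps $(u(\alpha),v(\alpha))$ to $(e^{-t\alpha},e^{-t\beta})$, so $K$ is symmetric. Thus $S$ and $g$ are invariant under $\alpha\leftrightarrow\alpha'$ and under $(\alpha,\alpha')\leftrightarrow(\beta,\beta')$.

With $B(\xi,\eta)=2\sinh t\xi\,\sinh t\eta/\sinh tL$, we have
$$\begin{aligned}
\delta=\alpha'-\alpha:&\qquad S=B(\alpha,\beta'),& g&=2\alpha\beta'/L,\\
\delta=\alpha+\alpha':&\qquad S=-e^{-tL}B(\alpha,\alpha'),& g&=-2\alpha\alpha'/L.
\end{aligned}\tag{4}$$
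To check each formula for $S$, note that both sides solve $F_{\alpha\alpha}=t^2F$ and agree at $\alpha=0$ and $\alpha=L$.

Let $S_{ij}$ and $g_{ij}$ be the values of $S$ and $g$ at $(\alpha_i,\alpha_j,\delta_{ij})$. Put
$$u_i=u(\alpha_i),\quad v_i=v(\alpha_i),\quad c_i=u_i+v_i,\quad \rho_i=1-c_i,\quad r_i=e^{th_i}-c_i,$$
$$B_i=B(\alpha_i,\beta_i),\qquad b_{ij}=\tfrac2L\min(\alpha_i\beta_j,\alpha_j\beta_i),\qquad b_i=b_{ii}\le L/2.$$
The addition formulas for hyperbolic functions give
$$c_i=\frac{\cosh\frac{t(\alpha_i-\beta_i)}2}{\cosh\frac{tL}2},\qquad \rho_i=\frac{2\sinh\frac{t\alpha_i}2\sinh\frac{t\beta_i}2}{\cosh\frac{tL}2},\qquad B_i=(1-c_i^2)\coth\frac{tL}2.\tag{5}$$
Since $\delta_{ii}=-2h_i$, formula (4) gives
$$S_{ii}=e^{2th_i}-1+B_i,\qquad g_{ii}=2h_i+b_i.$$
Both $r_i$ and $g_{ii}$ are positive, because $i\notin\{x,y\}$.

The excess matrix at $x$ has entries $\alpha_i+\alpha_j-\delta_{ij}$, $2\alpha_i$ and $2L$ in positions $(i,j)$, $(i,y)$ and $(y,y)$. The Schur complement of its $(y,y)$ entry is $(g_{ij})$. Hence **$(g_{ij})$ is positive semidefinite**. By (3) and (4),
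$$-g_{ij}\le\tfrac2L\min(\alpha_i\alpha_j,\beta_i\beta_j)\le\sqrt{b_ib_j}.\tag{6}$$

Apply (2) to $Z_t$, with first block $\{x,y\}$. The Schur complement is $(e^{-t(h_i+h_j)}S_{ij})$ and the residual vector is $(e^{-th_i}r_i)$. Writing $\mathbf S=(S_{ij})$ and $p_i=e^{-th_i}w_i$, we obtain
$$\mathbf Sp=r,\qquad M_X(t)=\frac2{1+e^{-tL}}+r^T\mathbf S^{-1}r.$$

*From now on, all quantities and their derivatives are evaluated at $t=1$.* Then $p_i>0$, and
$$M_X'(1)=\frac{2Lz}{(1+z)^2}+2p^T\dot r-p^T\dot{\mathbf S}p,\tag{7}$$
$$w_x+w_y=\frac2{1+z}-\sum_ic_ip_i.\tag{8}$$

### 4.2. The two points of negative weight are close

**Lemma 1.** *We have $L<12/5$ and $\dot\rho_i\ge\rho_i$.*

*Proof.* By (5), $S_{ii}\ge e^{2h_i}-c_i^2\ge2c_ir_i$. For $j\neq i$, (3) and (4) give
$$-S_{ij}\le2z\sinh L\,\min(v_iv_j,u_iu_j).$$
Since $c_i\min(v_iv_j,u_iu_j)\le u_iv_iv_j+v_iu_iu_j=u_iv_ic_j$, it follows that
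$$-c_iS_{ij}\le zB_ic_j\le zS_{ii}c_j.$$
Multiplying the $i$th equation of $\mathbf Sp=r$ by $c_i/S_{ii}$ therefore gives
$$c_ip_i\le\frac12+z\sum_{j\ne i}c_jp_j.$$
So $C=\sum c_ip_i$ satisfies $C\le\frac32+2zC$. If $z\le\frac1{11}$, then $C\le\frac{11}6\le\frac2{1+z}$. By (8), this contradicts $w_x+w_y<0$.

Hence $z>\frac1{11}$. This gives $L<\log11<\frac{12}5$ and $\tanh\frac L2=\frac{1-z}{1+z}<\frac56$. If $\alpha_i\beta_i=0$, then $\rho_i$ vanishes identically. Otherwise (5) gives
$$\frac{\dot\rho_i}{\rho_i}=\frac{\alpha_i}2\coth\frac{\alpha_i}2+\frac{\beta_i}2\coth\frac{\beta_i}2-\frac L2\tanh\frac L2\ge2-\frac65\cdot\frac56=1.\qquad\square$$

### 4.3. Comparing $S$ with $g$

Put $\theta=L/\sinh L$ and $\kappa=z/\theta$. Then
$$1/\kappa=L+L\coth L\ge1+L.\tag{9}$$
In particular $z\le\theta\le1$.

**Lemma 2.** *If $\alpha,\alpha'\in[0,L]$ and $|\alpha-\alpha'|\le\delta\le\min(\alpha+\alpha',\beta+\beta')$, then at $(\alpha,\alpha',\delta)$,*
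$$S\ge zg,\qquad S\ge\theta g,\qquad 2S-\dot S\ge\theta g.$$

*Proof.* Fix $\alpha'$ and $\delta$. The admissible $\alpha$ form the interval
$$\big[\,|\alpha'-\delta|,\ \min(\alpha'+\delta,\,2L-\alpha'-\delta)\,\big]\subset[0,L].$$
The functions $u,v$ are nonnegative, and they are nonincreasing in $t$ because $s\coth s$ is increasing. So $K\ge0$ and $\dot K\le0$. From $K_{\alpha\alpha}=t^2K$ we get
$$S_{\alpha\alpha}=-K\le0,\qquad (2S-\dot S)_{\alpha\alpha}=\dot K\le0.$$
Thus the left sides of the three inequalities are concave in $\alpha$, while $g$ is affine in $\alpha$. It suffices to check the endpoints of the interval.

By (4) and the symmetries, at an endpoint there are $\xi,\eta\ge0$ with $\xi+\eta\le L$ such that one of the following holds, identically in $t$:

* (i) $S=B(\xi,\eta)$ and $g=2\xi\eta/L$;
* (ii) $S=-e^{-tL}B(\xi,\eta)$ and $g=-2\xi\eta/L$.

If $\xi\eta=0$, all terms vanish. Otherwise $B=B(\xi,\eta)$ satisfies
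$$\theta\,\frac{2\xi\eta}L\le B\le\frac{2\xi\eta}L,\qquad 2-L\coth L\le\frac{\dot B}B=\xi\coth\xi+\eta\coth\eta-L\coth L\le1.$$
These bounds hold because $\log(\sinh s/s)$ and $s\coth s-1$ are increasing convex functions vanishing at $0$, and hence are nonnegative and superadditive.

In case (i), we get $2S-\dot S\ge S\ge\theta g\ge zg$.

In case (ii), we get $0\ge S\ge zg\ge\theta g$. Also, by (9),
$$2S-\dot S=(2+L-\dot B/B)\,S\ge S/\kappa\ge\theta g.\qquad\square$$

### 4.4. Entrywise bounds

Let $f(s)=s/(1-e^{-s})$, with $f(0)=1$. For $s\geq0$ this function is increasing and satisfies $1\le f(s)\le\min(1+s,\,e^{s/2})$. Define
$$\lambda_i=1+\phi_i=\frac{h_ie^{h_i}+\rho_i}{e^{h_i}-1+\rho_i}.$$
This is a weighted mean of $f(h_i)$ and $1$. Hence
$$0\le\phi_i\le h_i,\qquad 1+\phi_i\le f(h_i)\le e^{h_i/2}.\tag{10}$$
We also have
$$2\lambda_i\ge f(2h_i).\tag{11}$$
This is clear when $h_i=0$. Otherwise drop the index and put $E=e^h$. Then (11) follows from
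$$(hE+\rho)(E^2-1)-hE^2(E-1+\rho)=(1-\rho)hE(E-1)+\rho E(2\sinh h-h)\ge0.$$

Lemma 1 gives $\dot r_i=h_ie^{h_i}+\dot\rho_i\ge\lambda_ir_i$. Since $p_i>0$ and $r=\mathbf Sp$, formula (7) yields
$$M_X'(1)\ge\frac{2Lz}{(1+z)^2}+p^TTp,\qquad T_{ij}=(\lambda_i+\lambda_j)S_{ij}-\dot S_{ij}.\tag{12}$$
Put $\mu_i=\sqrt\theta\,(1+\kappa\phi_i)$.

**Lemma 3.**

* (a) *If $i\ne j$ and $g_{ij}<0$, then $T_{ij}\ge\mu_i\mu_jg_{ij}$.*
* (b) *If $i\ne j$ and $g_{ij}\ge0$, then $T_{ij}\ge\theta(1+\phi_i+\phi_j)\min(g_{ij},b_{ij})\ge0$.*
* (c) *$T_{ii}\ge\mu_i^2g_{ii}$.*

*Proof of (a) and (b).* Put $\Delta=|\alpha_i-\alpha_j|$. Suppose first that $\delta_{ij}=\Delta-\eta$ with $\eta>0$. By (3), $\eta\le2\min(h_i,h_j)$, so (11) gives $\lambda_i+\lambda_j\ge f(\eta)$. Replacing $\delta_{ij}$ by $\Delta$ in the formula for $T_{ij}$ therefore lowers it by
$$e^{-\Delta}(e^\eta-1)\big(\lambda_i+\lambda_j+\Delta-f(\eta)\big)\ge0.$$
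In every case, then,
$$T_{ij}\ge(2S-\dot S)+(\phi_i+\phi_j)S,$$
with the right side evaluated at $(\alpha_i,\alpha_j,\max(\delta_{ij},\Delta))$. Lemma 2 applies at this point, and the value of $g$ there is $\min(g_{ij},b_{ij})$.

Using $S\ge\theta g$ gives (b). Using $S\ge zg$ gives (a), because $\mu_i\mu_j\ge\theta+z(\phi_i+\phi_j)$ and $g_{ij}<0$.

*Proof of (c).* Drop the index and put $E=e^h$. Since $\lambda(E-1)=hE-\phi\rho$,
$$\begin{aligned}
T_{ii}&=2\lambda(E^2-1+B)-2hE^2-\dot B\\
&=2\big(hE-\phi\rho(E-1)\big)+(2B-\dot B)+2\phi(B-2\rho).
\end{aligned}$$
By (10), we have $\phi(E-1)\le hE-(E-1)$, $E\ge(1+\phi)^2$, and $E-1\ge he^{h/2}\ge h(1+\phi)$. Hence
$$hE-\phi\rho(E-1)\ge chE+\rho(E-1)\ge h(1+\phi)(1+c\phi).$$
Lemma 2 at $(\alpha_i,\alpha_i,0)$ gives $B\ge\theta b$ and $2B-\dot B\ge\theta b$. As $\mu^2=\theta+2z\phi+z\kappa\phi^2$ and $g_{ii}=2h+b$, we obtain
$$\begin{aligned}
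T_{ii}-\mu^2g_{ii}\ge{}&2h\big[(1-\theta)+(1+c-2z)\phi+(c-z\kappa)\phi^2\big]\\
&+2\phi(B-zb-2\rho)-z\kappa b\phi^2.
\end{aligned}$$
By (5), $c\ge1/\cosh(L/2)\ge\theta\ge z$. So the square bracket is at least $\rho+(1-z)\phi$. Using $h\ge\phi$, we find
$$T_{ii}-\mu^2g_{ii}\ge2\phi\,(B-zb-\rho)+\phi^2\big(2(1-z)-z\kappa b\big).$$
The second term is nonnegative because $1-z\ge zL\ge zb$. For the first, (5) gives
$$B=\rho(1+c)\coth(L/2)\ge\rho\coth(L/4)\ge4\rho/L.$$
By (9) and Lemma 1,
$$B-zb\ge(1-\kappa)B\ge\frac{L}{1+L}\cdot\frac{4\rho}{L}\ge\rho.\qquad\square$$

### 4.5. Proof of Theorem A(1)

It suffices to find a positive semidefinite matrix $G$ with
$$T_{ij}\ge\mu_i\mu_jG_{ij}\quad\text{for all }i,j.\tag{13}$$
Indeed, $p_i>0$ then gives $p^TTp\ge0$, and (12) gives $M_X'(1)>0$.

Set $G_{ij}=g_{ij}$ whenever $i=j$ or $g_{ij}<0$. These entries satisfy (13) by Lemma 3(a) and (c).

If $g_{12},g_{13},g_{23}$ are all negative, then $G=(g_{ij})$ and we are done. If at most one is negative, set the remaining entries of $G$ to zero. Then (13) holds by Lemma 3(b), and $G$ is a direct sum of principal submatrices of $(g_{ij})$.

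After relabelling, the remaining case is $g_{12},g_{13}<0\le g_{23}$, and we must choose $G_{23}=G_{32}$.

*Case 1: $h_2,h_3>L$.* For $j=2,3$ we have $g_{jj}\ge2b_j$, so (6) gives $g_{1j}^2\le b_1b_j\le\frac12g_{11}g_{jj}$. Take $G_{23}=0$. Then (13) holds, and $G$ is positive semidefinite because
$$g_{11}-\frac{g_{12}^2}{g_{22}}-\frac{g_{13}^2}{g_{33}}\ge0.$$

*Case 2: $\min(h_2,h_3)\le L$.* Put $\gamma=g_{12}g_{13}/g_{11}>0$ and take $G_{23}=\min(g_{23},\gamma)$. Either $G=(g_{ij})$, or the Schur complement of $G_{11}$ is diagonal with nonnegative entries. So $G$ is positive semidefinite.

By (6),
$$g_{12}g_{13}\le\frac4{L^2}\,\alpha_1\beta_1\min(\alpha_2\beta_3,\alpha_3\beta_2)=b_1b_{23}\le g_{11}b_{23}.$$
Thus $\gamma\le b_{23}$, and Lemma 3(b) gives $T_{23}\ge\theta(1+\phi_2+\phi_3)G_{23}$. Finally, $\min(\phi_2,\phi_3)\le L$ by (10), so (9) gives
$$(1-\kappa)(\phi_2+\phi_3)\ge\kappa L(\phi_2+\phi_3)\ge\kappa^2\phi_2\phi_3.$$
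This says that $\theta(1+\phi_2+\phi_3)\ge\mu_2\mu_3$, and (13) follows.

Together with Section 3 and the result of [GT] for at most four points, this proves Theorem A. $\square$

## 5. Euclidean space

We use the classical subordination formula (compare [S])
$$e^{-t\sqrt s}=\frac t{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-t^2/(4u)}e^{-us}\,du\qquad(s\ge0,\ t>0).\tag{14}$$
Gaussian kernels are positive semidefinite. So for Euclidean $X$, (14) shows that $c^TZ_tc/t$ is nonincreasing in $t$ for each $c$. By (1), $tM_X(t)$ is nondecreasing. This is Meckes's inequality, the lower bound in Theorem B.

It also shows that the upper bound need only be proved at $t=\Lambda$. Since $X$ can be rescaled, it suffices to find $X$ and $\tau>0$ with
$$\frac{M_X(\Lambda\tau)}{M_X(\tau)}\le\frac{1+\varepsilon}\Lambda.\tag{15}$$

The idea is to place points on a sphere, above a plane curve along which a monomial of high degree is constant. That monomial and its powers contribute to $c^TZ_tc$ for every $c$ of total mass one. Over a long range of scales, their contribution is almost proportional to $t$.

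### 5.1. A kernel on a monomial curve

By (14), $e^{-t\sqrt{1-s}}=\sum_{n\ge0}a_n(t)s^n$ for $0\le s<1$, where $a_0(t)=e^{-t}$ and
$$a_n(t)=\frac t{2\sqrt\pi\,n!}\int_0^\infty u^{n-3/2}e^{-u}e^{-t^2/(4u)}\,du>0.$$
For $n\ge2$, the bounds $1-x\le e^{-x}\le1$ give
$$tA_n\Big(1-\frac{t^2}{4n-6}\Big)\le a_n(t)\le tA_n,\qquad A_n=\frac{\Gamma(n-\frac12)}{2\sqrt\pi\,n!}\sim\frac{n^{-3/2}}{2\sqrt\pi}.\tag{16}$$

Fix an integer $m\ge2$ and define the plane curve
$$\gamma(s)=\Big(\sqrt{1-\tfrac1m}\;s,\ \ \tfrac1{\sqrt{2m}}\;s^{1-m}\Big).$$
Since $\|\gamma(1)\|<1$, there is an open interval $I\subset(0,\infty)$ containing $1$ on which $\|\gamma\|<1$. For $s,s'\in I$, the binomial theorem gives
$$K_t(s,s'):=e^{-t\sqrt{1-\langle\gamma(s),\gamma(s')\rangle}}=\sum_{j\in\mathbb Z}b_j(t)(ss')^j,\qquad b_j(t)\ge0.\tag{17}$$
The rearrangement is valid because all terms are nonnegative. The constant coefficient is
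$$b_0(t)=e^{-t}+\sum_{l\ge1}a_{lm}(t)\,\pi_l,\qquad \pi_l=\binom{lm}{l}\Big(1-\frac1m\Big)^{l(m-1)}\Big(\frac1{2m}\Big)^l.$$

Put $C_m=\sum_{l\ge1}A_{lm}\pi_l$. This is finite because $\pi_l\le1$. Also $\pi_1=\frac12(1-\frac1m)^{m-1}\ge\frac1{2e}$, so $C_m\ge c_0m^{-3/2}$ for an absolute constant $c_0>0$. By (16),
$$tC_m\Big(1-\frac{t^2}{4m-6}\Big)\le b_0(t)\le tC_m+e^{-t}.$$
Taking $\tau=m^{1/4}$, we conclude that
$$\frac{b_0(\tau)}{b_0(\Lambda\tau)}\longrightarrow\frac1\Lambda\qquad(m\to\infty).\tag{18}$$

### 5.2. Realization by finite sets

**Lemma 4.** *Fix $m\ge2$, $\tau>0$ and $\eta>0$. There is a finite Euclidean set $X$ such that*
$$M_X(t)\le\frac1{b_0(t)}\quad\text{for all }t>0,\qquad M_X(\tau)\ge\frac1{(1+\eta)\,b_0(\tau)}.$$

*Proof.* For a nonempty finite set $F\subset I$ and an integer $N\ge1$, let $X$ consist of the points
$$x_{s,\nu}=\frac1{\sqrt2}\Big(\gamma(s),\ \sqrt{1-\|\gamma(s)\|^2}\;e_{s,\nu}\Big)\qquad(s\in F,\ 1\le\nu\le N),$$
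where the $e_{s,\nu}$ are orthonormal. Two distinct points $x_{s,\nu}$ and $x_{s',\nu'}$ have distance $\sqrt{1-\langle\gamma(s),\gamma(s')\rangle}$, even when $s=s'$.

For a vector $c=(c_{s,\nu})$, write $\bar c_s=\sum_\nu c_{s,\nu}$. By (17),
$$c^TZ_tc=\sum_{j\in\mathbb Z}b_j(t)\Big(\sum_{s\in F}\bar c_ss^j\Big)^2+\sum_{s,\nu}\big(1-K_t(s,s)\big)c_{s,\nu}^2.\tag{19}$$
All terms are nonnegative. If $c$ has total mass one, the term with $j=0$ equals $b_0(t)$. By (1), $M_X(t)\le1/b_0(t)$ for every choice of $F$ and $N$.

We now choose $F$ and $N$. For $s\in I$ let
$$\Phi(s)=\big(\sqrt{b_j(\tau)}\,s^j\big)_{j\in\mathbb Z}\in\ell^2(\mathbb Z).$$
Suppose $\xi\in\ell^2(\mathbb Z)$ is orthogonal to every $\Phi(s)$. By Cauchy–Schwarz, the Laurent series $\sum_j\xi_j\sqrt{b_j(\tau)}\,\zeta^j$ converges on the annulus $\{\zeta\in\mathbb C:|\zeta|\in I\}$. It vanishes on $I$, so all its coefficients vanish. In particular $\xi_0=0$.

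It follows that the closed span of the $\Phi(s)$ contains the vector with zeroth coordinate $\sqrt{b_0(\tau)}$ and all other coordinates zero. Approximate this vector by finite sums $\sum_{s\in F}\bar c_s\Phi(s)$. The zeroth coordinate shows that $\sum\bar c_s\to1$. After normalizing, we can therefore arrange
$$\sum_{s\in F}\bar c_s=1,\qquad\Big\|\sum_{s\in F}\bar c_s\Phi(s)\Big\|^2\le\Big(1+\frac\eta2\Big)b_0(\tau).$$
Take $c_{s,\nu}=\bar c_s/N$. The last sum in (19) is at most $N^{-1}\sum_s\bar c_s^{\,2}$, which is below $\eta\, b_0(\tau)/2$ for large $N$. Now (1) gives the second inequality. $\square$

The set in Lemma 4 satisfies
$$\frac{M_X(\Lambda\tau)}{M_X(\tau)}\le(1+\eta)\frac{b_0(\tau)}{b_0(\Lambda\tau)}.$$
By (18), this gives (15) when $m$ is large, $\tau=m^{1/4}$ and $\eta$ is small. Theorem B is proved. $\square$

## 6. Subsets of $\ell_1$

Let $\mathcal C$ be the closure, in the uniform norm on $J$, of the positive multiples of magnitude functions of finite subsets of $\ell_1$. We must show that $f\in\mathcal C$.

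Fix $r\ge1$ and numbers $a_\sigma>0$ for $\sigma\in\{0,1\}^r$. For $\eta>0$ and $N\ge1$, let $X\subset\ell_1$ consist of the points
$$(\eta\sigma,\ a_\sigma e_{\sigma,\nu})\qquad(\sigma\in\{0,1\}^r,\ 1\le\nu\le N),$$
where the $e_{\sigma,\nu}$ are distinct coordinate vectors. Distinct points have distance $a_\sigma+a_{\sigma'}+\eta\|\sigma-\sigma'\|_1$.

By symmetry, the weight of a point is a number $w_\sigma$ independent of $\nu$. Writing the weighting equations in the variables $Ne^{-ta_\sigma}w_\sigma$ gives
$$M_X(t)=\mathbf e^T\Big(H+\frac1N\operatorname{diag}(e^{2ta_\sigma}-1)\Big)^{-1}\mathbf e,$$
where
$$\mathbf e_\sigma=e^{ta_\sigma},\qquad H=\begin{pmatrix}1&e^{-t\eta}\\e^{-t\eta}&1\end{pmatrix}^{\otimes r}.$$
Letting $N\to\infty$ shows that $\mathbf e^TH^{-1}\mathbf e\in\mathcal C$. As $\eta\to0$,
$$(2\eta)^rH^{-1}\longrightarrow t^{-r}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}^{\otimes r}$$
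uniformly on $J$. Writing $|\sigma|=\sum_i\sigma_i$, we obtain
$$t^{-r}F(t)^2\in\mathcal C,\qquad\text{where }F(t)=\sum_\sigma(-1)^{|\sigma|}e^{ta_\sigma}.$$

Apply this with $2r$ in place of $r$, and with the numbers $a_{(\sigma,\sigma')}=a_\sigma+\delta|\sigma'|$ for $\delta>0$. It gives $t^{-2r}(1-e^{\delta t})^{2r}F(t)^2\in\mathcal C$. Dividing by $\delta^{2r}$ and letting $\delta\to0$ shows that $F^2\in\mathcal C$.

By taking $r$ large and padding with cancelling pairs, we can make $F$ any finite integer combination of functions $e^{at}$, $a>0$, whose coefficients sum to zero. In particular we can take
$$F(t)=e^t(e^t-1)\,\Pi(e^t)$$
for any polynomial $\Pi$ with integer coefficients. Since $\mathcal C$ is closed under positive multiples, $F^2\in\mathcal C$ also when $\Pi$ has rational coefficients. By the Weierstrass theorem, these functions $F$ approximate $\sqrt f$ uniformly on $J$. Hence $f\in\mathcal C$, which proves Theorem C. $\square$
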